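\documentclass[]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=2.5cm,bottom=2.5cm,left=2.6cm,right=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\bnd}{\partial\Omega}
\newcommand{\F}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\intnu}{\int_0^\infty}
\DeclareMathOperator{\Div}{div}
\title{A proof of the equilibrium and non-equilibrium diffusion approximations of the radiative transfer equation with absorption, emission and scattering}
\author{Claude}
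\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a body in local thermal equilibrium which absorbs, emits and scatters the radiation of a distant source, in the limit of vanishing mean free path. Using formal asymptotics, Dematt\`e and Vel\'azquez found four regimes for this limit, according to the size of the thermalization length. We prove convergence in all four regimes, both for the time dependent problem, with finite or infinite speed of light, and for the stationary problem. The coefficients depend on the frequency, the scattering is anisotropic, the data may be far from equilibrium, and the body may be non-convex and irradiate itself. The absorption coefficient may also depend on the temperature. If scattering dominates, the time dependent result needs no monotonicity of this dependence. When a Milne layer is nested inside a thermalization layer, we obtain a closed formula for the boundary temperature, which does not involve the absorption coefficient. The proofs use no asymptotic expansion. The layers are identified by a monotone iteration, and they are matched to the bulk by means of a form of Rosseland's law whose remainder is controlled by the entropy dissipation.
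\end{abstract}

\tableofcontents

\section{Introduction}
The transport of heat by radiation in a body $\Omega\subset\RR^3$ is governed by the radiative transfer equation for the intensity $I_\nu(t,x,n)$ of the photons with frequency $\nu>0$ and direction $n\in\Ss$, coupled to an energy balance for the temperature $T(t,x)$. In local thermal equilibrium and in dimensionless variables the system reads
\begin{equation}\label{rte}
\begin{split}
\frac1c\partial_tI_\nu+\tau\,n\cdot\nabla I_\nu&=\tau\chi_\Omega\left[\frac{a_\nu(x,T)}{\ell_A}\left(B_\nu(T)-I_\nu\right)+\frac{s_\nu(x)}{\ell_S}\left(HI_\nu-I_\nu\right)\right],\\
\partial_tT&=\frac{\tau}{\ell_A}\intnu a_\nu(x,T)\left(\av{I_\nu}-B_\nu(T)\right)d\nu .
\end{split}
\end{equation}
Here $\av{\cdot}$ is the average over $\Ss$, $B_\nu(T)=\nu^3/(e^{\nu/T}-1)$ is the Planck distribution and $Hf(n)=\int_{\Ss}K(n\cdot n')f(n')\,dn'$ is the scattering operator. The functions $a_\nu$ and $s_\nu$ are the absorption and scattering coefficients, $\ell_A\in(0,\infty)$ and $\ell_S\in(0,\infty]$ are the corresponding lengths, $c\in[1,\infty]$ is the speed of light and $\tau$ fixes the unit of time.

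The body is a bounded domain with connected $C^3$-boundary. It is surrounded by vacuum and it is illuminated by a source $g_\nu(t,n)$ at infinity. We do not assume convexity, so the radiation leaving the body can hit it again. For this reason we solve the transport equation in the convex hull $\hat\Omega$ of $\Omega$.

The two relevant lengths are the mean free path $\eps$ and the thermalization length $\delta\geq\eps$,
\[
\eps=\min\{\ell_A,\ell_S\},\qquad \delta=\sqrt{\eps\,\ell_A}.
\]
As in \cite{DV2} we take $\tau=\ell_A/\min\{1,\delta^2\}$, which is the time in which the temperature changes. We put
\[
\gamma=\frac{\eps}{\ell_A}=\frac{\eps^2}{\delta^2},\qquad \rho=\frac{\eps}{\ell_S},\qquad \beta=\frac1{\max\{1,\delta^2\}},\qquad\theta=\frac\beta c .
\]
These four numbers lie in $[0,1]$, and $\max\{\gamma,\rho\}=1$. The problem becomes
\begin{equation}\label{ibvp}
\begin{cases}
\theta\eps^2\partial_tI_\nu+\eps\,n\cdot\nabla I_\nu=\chi_\Omega\left[\gamma a_\nu(B_\nu(T)-I_\nu)+\rho s_\nu(HI_\nu-I_\nu)\right]&x\in\hat\Omega,\\
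\min\{1,\delta^2\}\,\partial_tT=\intnu a_\nu\left(\av{I_\nu}-B_\nu(T)\right)d\nu&x\in\Omega,\\
I_\nu=g_\nu(t,n)&\text{on rays entering }\hat\Omega,\\
T=T^{in},\quad \theta I_\nu=\theta I_\nu^{in}&t=0.
\end{cases}
\end{equation}
The \emph{stationary problem} is obtained by taking $g$ independent of $t$ and removing the time derivatives and the initial conditions.

We study \eqref{ibvp} along any sequence of parameters with $\eps\to0$. After passing to a subsequence, $(\gamma,\rho,\theta,\delta)$ converges to some $(\gamma_0,\rho_0,\theta_0,\delta_0)\in[0,1]^3\times[0,\infty]$, and we always assume that this is the case. There are four regimes:
\begin{center}
\begin{tabular}{llll}
I & $\eps\sim\delta\ll1$ & ($\gamma_0>0$) & one boundary layer, equilibrium in the bulk;\\
II & $\eps\ll\delta\ll1$ & ($\gamma_0=\delta_0=0$) & two nested layers, equilibrium in the bulk;\\
III & $\eps\ll\delta\sim1$ & ($0<\delta_0<\infty$) & thermalization takes place in the bulk;\\
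IV & $\eps\ll1\ll\delta$ & ($\delta_0=\infty$) & no thermalization.
\end{tabular}
\end{center}
In regimes II--IV scattering dominates: $\gamma_0=0$, and $\rho=1$ for small $\eps$.

We fix $0\leq T_-<T_+<\infty$ and we write $b_\nu=\partial_TB_\nu(T_+)$. Temperatures and intensities are called \emph{admissible} if they are Borel functions with $T_-\leq T\leq T_+$ and $B_\nu(T_-)\leq I_\nu\leq B_\nu(T_+)$. The following assumptions are made throughout the paper.
\begin{enumerate}
\item[(A1)] The kernel $K$ is bounded and non-negative, and $H1=1$.
\item[(A2)] The data $g$, $I^{in}$, $T^{in}$ are admissible, and $g_\nu(\cdot,n)$ is continuous for all $\nu$ and $n$.
\item[(A3)] The coefficients are Borel in $\nu$, and there are $C>0$ and a weight $q_\nu>0$ such that
\[
a_\nu\geq q_\nu,\quad \|a_\nu\|_{C^1(\overline\Omega\times[T_-,T_+])}\leq Cq_\nu,\quad s_\nu\geq \frac1C,\quad\|s_\nu\|_{C^1(\overline\Omega)}\leq C,\quad\intnu(q_\nu+q_\nu^{-3})b_\nu\,d\nu<\infty.
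\]
If $a_\nu$ depends on $T$ we also require $T_->0$.
\end{enumerate}
The next condition is used only where we say so. It always holds if $a_\nu$ does not depend on $T$.
\begin{enumerate}
\item[(M)] For all $\nu>0$, $x\in\overline\Omega$ and $T'\in[T_-,T_+]$ the map $T\mapsto a_\nu(x,T)(B_\nu(T)-B_\nu(T'))$ is strictly increasing on $[T_-,T_+]$.
\end{enumerate}

Let $\lambda_H=2\pi\int_{-1}^1\mu K(\mu)\,d\mu<1$ be the mean cosine of the scattering angle. We define
\[
\sigma^s_\nu=(1-\lambda_H)s_\nu,\qquad \kappa_0(x,T)=\frac13\intnu\frac{\partial_TB_\nu(T)\,d\nu}{\gamma_0a_\nu(x,T)+\rho_0\sigma_\nu^s(x)},\qquad e(T)=T+\theta_0\intnu B_\nu(T)\,d\nu.
\]
The \emph{equilibrium diffusion approximation} is the Rosseland problem
\begin{equation}\label{ross}
\begin{cases}
\partial_te(T)=\Div\left(\kappa_0(x,T)\nabla T\right)&x\in\Omega,\\
T=T_\Omega[g]&x\in\bnd,\\
e(T)=T^{in}+\theta_0\intnu\av{I^{in}_\nu}d\nu&t=0.
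\end{cases}
\end{equation}
The \emph{non-equilibrium diffusion approximation} is the following system, in which $\infty^{-2}=0$:
\begin{equation}\label{noneq}
\begin{cases}
\theta_0\partial_t\varphi_\nu-\Div\left(\frac1{3\sigma^s_\nu}\nabla\varphi_\nu\right)=\delta_0^{-2}a_\nu(x,T)\left(B_\nu(T)-\varphi_\nu\right)&x\in\Omega,\\
\min\{1,\delta_0^2\}\,\partial_tT=\intnu a_\nu(x,T)\left(\varphi_\nu-B_\nu(T)\right)d\nu&x\in\Omega,\\
\varphi_\nu=\varphi^\Omega_\nu[g]&x\in\bnd,\\
T=T^{in},\quad\theta_0\varphi_\nu=\theta_0\av{I^{in}_\nu}&t=0.
\end{cases}
\end{equation}
The boundary values $T_\Omega[g]$ and $\varphi_\nu^\Omega[g]$ are continuous functions of $(t,p)\in(0,\infty)\times\bnd$. They are constructed in Section 4 from a family of half-space problems, one for each point of $\bnd$, which are coupled by the radiation travelling through the vacuum. Our main results are the following.

\begin{theorem}[Time dependent problem]\label{main1}
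Assume (A1)--(A3). In regime I, and only there, assume also (M). Then \eqref{ibvp} has a unique admissible solution $(I^\eps,T^\eps)$, and for every $t_*>0$
\[
T^\eps\to T\ \text{ in }L^1\left((0,t_*)\times\Omega\right),\qquad I^\eps\to\varphi\ \text{ in }L^1\left((0,t_*)\times\Omega\times\Ss\times\RR_+\right).
\]
The limit is characterized as follows.
\begin{enumerate}
\item[(i)] In regimes I and II, $\varphi_\nu=B_\nu(T)$ and $T$ is the unique weak solution of \eqref{ross}.
\item[(ii)] In regimes III and IV, $(\varphi,T)$ is the unique weak solution of \eqref{noneq}.
\item[(iii)] In regime I, $T_\Omega[g]$ is the state at infinity of the nonlinear boundary layer problem \eqref{milne}--\eqref{coupling}. The function $\varphi_\nu^\Omega[g]$ is the state at infinity of the same problem with scattering only, which is linear. In regime II, $T_\Omega[g]$ is determined by
\begin{equation}\label{formula}
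\intnu\frac{B_\nu\left(T_\Omega[g](t,p)\right)}{s_\nu(p)}\,d\nu=\intnu\frac{\varphi_\nu^\Omega[g](t,p)}{s_\nu(p)}\,d\nu .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}[Stationary problem]\label{main2}
Assume (A1)--(A3) and (M). Then the stationary problem has admissible solutions. Every sequence of such solutions converges in $L^1$ to the unique stationary weak solution of \eqref{ross} in regimes I and II, and of \eqref{noneq} in regimes III and IV, with the boundary values of Theorem \ref{main1}. Moreover, $T^\eps\to T$ uniformly on compact subsets of $\Omega$. In regime II these convergence statements hold for every sequence of admissible solutions also without (M).
\end{theorem}

We also prove that the rescaled solutions converge to the Milne layer (Theorem \ref{layerconv}) and, in the stationary case, to the thermalization layer (Theorem \ref{thermal}).

Notice that in regime II the absorption creates the equilibrium, but it leaves no trace in the limit. Neither the equation nor the boundary value \eqref{formula} depends on $a_\nu$. Notice also that $\delta\to0$ is necessary, and not only sufficient, for the equilibrium approximation to hold for all data. Indeed, let $\delta_0>0$ and let $g_\nu$ be independent of $(t,n)$, so that $\varphi_\nu^\Omega[g]=g_\nu$. If a solution of \eqref{noneq} satisfies $\varphi_\nu=B_\nu(T)$, then it is independent of time and hence $\varphi_\nu=g_\nu$. Thus $g$ must be a Planck distribution.

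\subsection{Motivation and previous results}
Optically thick media are usually modelled by one of the two diffusion approximations above rather than by \eqref{rte}, see \cite{Mihalas}. One then has to know which of them is correct, and which boundary condition replaces the incoming radiation.

In the Grey case, where the coefficients do not depend on $\nu$, the stationary problem reduces to the one-speed neutron transport equation. The diffusion limit of this equation with boundary layers was proved in \cite{BLP,BSS}. Refined versions can be found in \cite{WuGuo,GuoWu,OuyangWu}. When these works allow non-convex domains, the incoming intensity is prescribed on the whole boundary, so that the body does not irradiate itself. Dematt\`e and Vel\'azquez \cite{DV1} gave a proof for convex Grey bodies without scattering which is based on the maximum principle for the temperature, and they raised the question of the non-Grey case.

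The Rosseland limit of the nonlinear time dependent problem without scattering was obtained by Bardos, Golse and Perthame \cite{BGP} under monotonicity assumptions on the opacity. For Grey media and isotropic boundary data these assumptions were removed in \cite{BGPS}. One-dimensional Milne problems with frequency dependence were studied by Golse \cite{Golse}, Sentis \cite{Sentis} and Clouet and Sentis \cite{ClouetSentis}. Boundary layers for a Grey model with heat conduction are treated in \cite{GHM}, and equilibrium and non-equilibrium limits for simplified models of radiating fluids in \cite{DN,GG}. The existence of stationary solutions for fixed $\eps$ is studied in \cite{JV,DJV}.

For the full model, after the classical expansion of Larsen, Pomraning and Badham \cite{LPB}, the regimes I--IV, their limit problems and their nested layers were derived by matched asymptotic expansions in \cite{DV2}, for convex bodies and coefficients independent of the temperature. To our knowledge this classification had not been proved. Theorems \ref{main1} and \ref{main2} prove the convergence to these limit problems, and they extend it to self-irradiation and to temperature dependent absorption.

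The main difficulty is that there is no comparison principle for general $a_\nu(x,T)$, while the layers have amplitude of order one and make the total entropy dissipation unbounded as $\eps\to0$. Our argument has three ingredients.
\begin{enumerate}
\item A monotone iteration, in which each step follows the photons for one more flight, identifies the solution at distance $O(\eps)$ from $\bnd$. It needs no information about the bulk and no compactness in time.
\item The energy flux satisfies Rosseland's law up to derivatives of small terms and up to a remainder whose main part is $\delta$ times the entropy dissipation (Proposition \ref{rosslaw}). The dissipation beyond the depth $r$ is $O(1/r)$. Hence the temperature at depth $R\delta$ acts as a Dirichlet datum for the bulk, with an error $O(1/R)$.
\item An exact identity for the second angular moment (Lemma \ref{secondmoment}) crosses the thermalization layer without solving it. This gives \eqref{formula}.
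\end{enumerate}
Some of the tools are classical. The second moment is the $K$-integral of astrophysics \cite{Chandra}, and a similar combination of test functions is used in \cite{GuoWu}. Monotone iterations and $L^1$-arguments for radiative transfer appear in \cite{Mercier,Golse,GP}. The div--curl lemma is a standard tool for diffusion limits, see for instance \cite{LT}.

We do not obtain rates of convergence, and we describe the initial layers only through the initial values which they produce. Closed cavities are excluded by the connectedness of $\bnd$. We make no claim about regime I without (M).

\subsection{Structure of the paper and notation}
In Section 2 we construct the solutions, derive the moment equations and prove uniqueness for the limit problems. Section 3 contains the interior estimates and Section 4 the analysis of the Milne layers. Regimes I and II are treated in Section 5, and regimes III and IV in Section 6. This proves Theorem \ref{main1} and the $L^1$-convergence in Theorem \ref{main2}. Section 7 deals with the thermalization layer and with the uniform convergence.

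We denote by $N_p$ the outer normal at $p\in\bnd$ and by $d(x)$ the distance from $\bnd$. The constants $C$ do not depend on $\eps,\delta,\gamma,\rho,\theta,\nu$, but they may depend on $t_*$ and on the limit parameters. The constants $C_\nu$ may depend also on $\nu$. We often omit the indices $\eps$ and $\nu$. For a function $\Phi(x,T)$, the symbol $\nabla_x\Phi$ is the gradient at fixed $T$. Since $B_\nu$ is increasing and convex, we have $0\leq\partial_TB_\nu\leq b_\nu$ and $B_\nu\leq T_+b_\nu$ on $[0,T_+]$. Unless a distinction is made, every argument applies to the stationary problem after removing the time variable.

We use the following two known results.
\begin{itemize}
\item \emph{Ne\v cas' inequality} \cite[Chapter IV]{BF}. On a bounded Lipschitz domain $O\subset\RR^m$, every $f\in L^2(O)$ satisfies $\|f-\fint_Of\|_{L^2(O)}\leq C(O)\|\nabla f\|_{H^{-1}(O)}$.
\item \emph{The div--curl lemma} \cite{Murat}. If $A_j\rightharpoonup A$ and $A_j'\rightharpoonup A'$ in $L^2_{loc}$, and if $\Div A_j$ and $\operatorname{curl}A_j'$ are relatively compact in $H^{-1}_{loc}$, then $A_j\cdot A_j'\to A\cdot A'$ in distributions.
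\end{itemize}

\begin{remark}
The assumptions cover Thomson scattering together with Kramers' opacity $a_\nu=f(x)\nu^{-3}T^{-1/2}(1-e^{-\nu/T})$, where $f\in C^1(\overline\Omega)$ is positive and $T_->0$. Here $q_\nu$ is a multiple of $\nu^{-2}(1+\nu)^{-1}$. Thus in regimes II--IV Theorem \ref{main1} applies to this model for any ratio $T_+/T_-$. The function in (M) is a positive multiple of $T^{-1/2}(e^{-\nu/T}-e^{-\nu/T'})$, whose derivative is at least $\frac\nu2T^{-3/2}e^{-\nu/T}\left(\frac3T-\frac1{T'}\right)$. Hence (M) holds if $T_+\leq3T_-$. In general, (M) follows from the usual accretivity condition that $a_\nu$ is non-increasing and $a_\nu B_\nu$ is strictly increasing in $T$.
\end{remark}

\section{Derivation of the limit problems}
\subsection{Some properties of the kernel and existence of solutions}
\begin{lemma}\label{gap}
The operator $H$ is compact and self-adjoint on $L^2(\Ss)$, $\av{nHf}=\lambda_H\av{nf}$, and
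\[
\av{f(1-H)f}=\frac1{8\pi}\iint K(n\cdot n')|f(n)-f(n')|^2\,dn\,dn'\geq\frac1C\av{|f-\av f|^2}.
\]
\begin{proof}
The kernel is bounded and symmetric. By the Funk--Hecke formula, $H$ acts on the spherical harmonics of degree $l$ as the multiplication by $2\pi\int_{-1}^1KP_l$, where $P_l$ is the Legendre polynomial. For $l\geq1$ these numbers are smaller than $1$, and by compactness they tend to $0$.
\end{proof}
\end{lemma}

We fix $\Lambda_\nu=C(1+q_\nu)\geq a_\nu+s_\nu$ and a large constant $\Lambda_*$. For admissible $(I,T)$ we define
\begin{equation}\label{SSigma}
\begin{split}
S_\nu[I,T]&=I_\nu+\Lambda_\nu^{-1}\left[\gamma a_\nu(B_\nu(T)-I_\nu)+\rho s_\nu(HI_\nu-I_\nu)\right],\\
\Sigma[I,T]&=T+\Lambda_*^{-1}\intnu a_\nu\left(\av{I_\nu}-B_\nu(T)\right)d\nu.
\end{split}
\end{equation}
The function $S_\nu$ is a convex combination of $I_\nu$, $HI_\nu$ and $B_\nu(T)$. It is therefore admissible and non-decreasing in $I$. If (M) holds or if $\gamma=0$, it is also non-decreasing in $T$. Since $\int q_\nu b_\nu\,d\nu<\infty$, we can choose $\Lambda_*$ so that $\Sigma$ is non-decreasing in both arguments, and then it is admissible too.

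By a \emph{solution} of \eqref{ibvp} we mean an admissible pair which satisfies the transport equation in integrated form on every characteristic, and the equation for $T$ in integrated form at every $x\in\Omega$. Thus $I_\nu$ is constant along the characteristics outside $\Omega$. If $\{x-\eps rn:0<r<L\}\subset\Omega$ and $t\geq\theta\eps^2L$, then
\begin{equation}\label{duhamel}
I_\nu(t,x,n)=e^{-\Lambda_\nu L}I_\nu(t-\theta\eps^2L,x-\eps Ln,n)+\int_0^L\Lambda_\nu e^{-\Lambda_\nu r}S_\nu(t-\theta\eps^2r,x-\eps rn,n)\,dr.
\end{equation}
The equation for the temperature is
\begin{equation}\label{relax}
\min\{1,\delta^2\}\,\partial_tT=\Lambda_*\left(\Sigma[I,T]-T\right).
\end{equation}
To compare two admissible pairs we will always write $w=I_1-I_2$, $a_i=a_\nu(x,T_i)$ and
\begin{equation}\label{diff}
a_1(B(T_1)-I_1)-a_2(B(T_2)-I_2)=h-a_1w,\qquad h=a_1(B(T_1)-I_2)-a_2(B(T_2)-I_2).
\end{equation}
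Then $|h_\nu|\leq Cq_\nu b_\nu|T_1-T_2|$. Under (M), $h_\nu$ has the same strict sign as $T_1-T_2$.

\begin{prop}\label{exist}
Problem \eqref{ibvp} has a unique solution. If (M) holds, the stationary problem has a solution.
\begin{proof}
Fix an admissible $T$. We map $I$ to the solution $I'$ of
\[
\theta\eps^2\partial_tI'+\eps\,n\cdot\nabla I'=\chi_\Omega\Lambda_\nu\left(S_\nu[I,T]-I'\right)
\]
with the given data. This map preserves admissibility. For each $\nu$ it is a contraction in the supremum norm, with constant $k_\nu=1-e^{-\Lambda_\nu\operatorname{diam}(\Omega)/\eps}$. Call $I[T]$ its fixed point. For two temperatures, \eqref{diff} gives $\|w_\nu\|_\infty\leq k_\nu\max\{\|w_\nu\|_\infty,Cb_\nu\|T_1-T_2\|_\infty\}$, and hence $\|w_\nu\|_\infty\leq Cb_\nu\|T_1-T_2\|_\infty$ on every interval $[0,t]$. Consequently, solving the linear equation \eqref{relax} with the source $\Sigma[I[T],T]$ is a contraction on the admissible temperatures, on a time interval whose length does not depend on the data. This proves the first claim.

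In the stationary case the map $(I,T)\mapsto(I',\Sigma[I,T])$ preserves the order. Its iterates starting from $(B(T_+),T_+)$ decrease, and by dominated convergence their limit is a solution.
\end{proof}
\end{prop}

\subsection{The moment equations and formal derivation of the limit problems}
We define $\sigma_\nu=\gamma a_\nu+\rho\sigma_\nu^s$ and
\[
J_\nu=\av{I_\nu},\quad F_\nu=\frac1\eps\av{nI_\nu},\quad P_\nu=\av{n\otimes n\,I_\nu},\quad Q_\nu=P_\nu-\frac13J_\nu\,\mathrm{Id},\quad\F=\intnu F_\nu\,d\nu.
\]
Averaging the transport equation against $1$ and $n$, we obtain in $\Omega$
\begin{align}
\theta\partial_tJ_\nu+\Div F_\nu&=\delta^{-2}a_\nu(B_\nu(T)-J_\nu),\label{m0}\\
\theta\eps^2\partial_tF_\nu+\Div P_\nu&=-\sigma_\nu F_\nu.\label{m1}
\end{align}
Together with the equation for $T$, \eqref{m0} gives the conservation of energy
\begin{equation}\label{energy}
\partial_t\left(\beta T+\theta\intnu J_\nu\,d\nu\right)+\Div\F=0.
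\end{equation}
Formally $Q_\nu\to0$, so that $F_\nu\approx-\nabla J_\nu/(3\sigma_\nu)$. If $\delta_0>0$, this turns \eqref{m0} into \eqref{noneq}. If $\delta_0=0$, then \eqref{m0} forces $J_\nu\approx B_\nu(T)$, and \eqref{energy} becomes \eqref{ross}.

Let $\mathcal X=H^2(\Omega)\cap H^1_0(\Omega)$. By elliptic regularity, the functions in $C^2(\overline\Omega)$ which vanish on $\bnd$ are dense in $\mathcal X$. When scattering dominates, the boundary values enter through the following identity.

\begin{lemma}\label{secondmoment}
Let $\rho=1$. For every $\nu$ and every $\psi\in\mathcal X$,
\begin{equation}\label{star}
\begin{split}
\theta\frac d{dt}\int_\Omega\left(J\psi+\eps^2\frac{F\cdot\nabla\psi}{\sigma^s}\right)=&\int_\Omega P:\nabla\left(\frac{\nabla\psi}{\sigma^s}\right)-\int_{\bnd}\frac{N\cdot PN}{\sigma^s}\,\partial_N\psi\\
&+\frac1{\delta^2}\int_\Omega a(B(T)-J)\psi-\gamma\int_\Omega\frac a{\sigma^s}F\cdot\nabla\psi.
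\end{split}
\end{equation}
\begin{proof}
By density we may assume $\psi\in C^2(\overline\Omega)$. We multiply the transport equation by $\eps^{-2}(\psi+\eps\,n\cdot\nabla\psi/\sigma^s)$, integrate by parts along the characteristics in $\Omega$ and average in $n$. The term $-\int F\cdot\nabla\psi$ appears on both sides and cancels. On $\bnd$ we use $\psi=0$ and $\nabla\psi=N\partial_N\psi$.
\end{proof}
\end{lemma}

\subsection{Uniqueness for the limit problems}
We introduce the conductivity and its primitive,
\[
\kappa(x,T)=\intnu\frac{\partial_TB_\nu(T)}{3\sigma_\nu(x,T)}\,d\nu,\qquad\Phi(x,T)=\intnu\frac{B_\nu(T_-)}{3\sigma_\nu(x,T_-)}\,d\nu+\int_{T_-}^T\kappa(x,T')\,dT'.
\]
We write $\kappa_0,\Phi_0$ for these functions at the parameters $\gamma_0,\rho_0$. By (A3), $\kappa\leq C$ and $|\nabla_x\kappa|\leq C\kappa$, and $\Phi$ is strictly increasing in $T$. By dominated convergence, $\Phi\to\Phi_0$ and $\nabla_x\Phi\to\nabla_x\Phi_0$ uniformly. If $\sigma_\nu$ does not depend on $T$, then $\Phi=\int B_\nu(T)/(3\sigma_\nu)\,d\nu$. This applies in particular to $\Phi_0$ when $\gamma_0=0$.

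An admissible $T$ is a \emph{weak solution} of \eqref{ross} if for every $\psi\in\mathcal X$
\begin{equation}\label{weakross}
\frac d{dt}\int_\Omega e(T)\psi=\int_\Omega\left(\Phi_0(x,T)\Delta\psi+\nabla_x\Phi_0(x,T)\cdot\nabla\psi\right)-\int_{\bnd}\Phi_0(p,T_\Omega)\,\partial_N\psi .
\end{equation}
Let $\mathcal L_\nu=-\Div\left((3\sigma_\nu^s)^{-1}\nabla\,\cdot\,\right)$. An admissible pair $(\varphi,T)$ is a \emph{weak solution} of \eqref{noneq} if the equation for $T$ holds almost everywhere and, for every $\nu$ and every $\psi\in\mathcal X$,
\begin{equation}\label{weaknoneq}
\theta_0\frac d{dt}\int_\Omega\varphi_\nu\psi+\int_\Omega\varphi_\nu\mathcal L_\nu\psi=-\int_{\bnd}\frac{\varphi^\Omega_\nu}{3\sigma^s_\nu}\,\partial_N\psi+\delta_0^{-2}\int_\Omega a_\nu(B_\nu(T)-\varphi_\nu)\psi.
\end{equation}
All these equations are understood in integrated form in time, with the prescribed initial values.

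We denote by $\psi_j\in\mathcal X$ the normalized Dirichlet eigenfunctions of $\mathcal L_\nu$, by $\lambda_j>0$ the eigenvalues, and we put $f_j=\int_\Omega f\psi_j$. Let $\mathcal S_\theta f$ be the solution $u$ of $\theta\partial_tu+\mathcal L_\nu u=f$ with zero data, that is, $\theta u_j'+\lambda_ju_j=f_j$ and $\theta u_j(0)=0$. Multiplying by $u_j$ we see that
\begin{equation}\label{positive}
\int_0^tf_j\,(\mathcal S_\theta f)_j\,dt'\geq0\qquad\text{for all }j\text{ and all }t,\theta\geq0.
\end{equation}

\begin{prop}\label{unique}
Problems \eqref{ross} and \eqref{noneq} have at most one weak solution. The same holds for the stationary version of \eqref{ross} and, under (M), for the stationary version of \eqref{noneq}.
\begin{proof}
\textbf{Step 1: problem \eqref{ross}.} Given two solutions, let $z=e(T_1)-e(T_2)$ and $v=\Phi_0(x,T_1)-\Phi_0(x,T_2)$. The bounds on $\kappa_0$ give $v^2\leq Czv$ and
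\[
\frac d{dt}\int_\Omega z\psi=\int_\Omega v\left(\Delta\psi+\xi\cdot\nabla\psi\right)
\]
for a bounded vector field $\xi$. Let $\phi(t)\in\mathcal X$ solve $-\Delta\phi=z(t)$. Expanding in eigenfunctions of the Laplacian, we get
\[
\frac12\|\nabla\phi(t)\|_{L^2}^2=\int_0^t\!\!\int_\Omega\left(-zv+v\,\xi\cdot\nabla\phi\right)\leq C\int_0^t\|\nabla\phi\|^2_{L^2},
\]
and so $z=0$. In the stationary case we test with the solution $\psi\in\mathcal X$ of $\Delta\psi+\xi\cdot\nabla\psi=v$, which exists by \cite[Theorem 9.15]{GT}, and we obtain $v=0$.

\textbf{Step 2: problem \eqref{noneq}.} With the notation \eqref{diff}, the difference $w=\varphi_1-\varphi_2$ satisfies $w=\delta_0^{-2}\mathcal S_{\theta_0}(h-a_1w)$. By \eqref{positive}, $\int_0^t\int w(h-a_1w)\geq0$. Hence
\[
\|w_\nu\|_{L^2((0,t)\times\Omega)}\leq Cb_\nu\|T_1-T_2\|_{L^2((0,t)\times\Omega)}.
\]
The equation for $T$ and Gronwall's lemma give $T_1=T_2$, and then $w=0$.

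\textbf{Step 3: the stationary version of \eqref{noneq}.} The energy balance gives $\int h\,d\nu=\int a_1w\,d\nu$. By (M) the sign of $h_\nu$ does not depend on $\nu$, so that
\begin{equation}\label{balance}
\intnu|h_\nu|\,d\nu\leq\intnu a_1|w_\nu|\,d\nu.
\end{equation}
If $\delta_0=\infty$, then $w=0$ and hence $h=0$. Otherwise $(\delta_0^2\mathcal L_\nu+a_1)w_\nu=h_\nu$. Let $z_\nu\in\mathcal X$ solve $(\delta_0^2\mathcal L_\nu+a_1)z_\nu=a_1$. The inverse of this operator is symmetric and preserves positivity, which gives $\int_\Omega a_1|w_\nu|\leq\int_\Omega z_\nu|h_\nu|$. By the strong maximum principle $z_\nu<1$ in $\Omega$, and \eqref{balance} implies again $h=0$. Thus $T_1=T_2$ and $w=0$.
\end{proof}
\end{prop}

\section{Estimates in the interior}
The results of this section are local and they do not use (M).

\subsection{The entropy dissipation}
Let $\omega_\nu=\gamma q_\nu+\rho$. This weight is comparable to $\sigma_\nu$, and $\min\{1,q_\nu\}\leq\omega_\nu\leq1+q_\nu$. We define
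\[
D_\nu=\frac1{b_\nu}\left(\frac{q_\nu}{\delta^2}|J_\nu-B_\nu(T)|^2+\frac{\omega_\nu}{\eps^2}\av{|I_\nu-J_\nu|^2}\right),\qquad D=\intnu D_\nu\,d\nu.
\]
Since $\eps|F_\nu|+|Q_\nu|\leq C\av{|I_\nu-J_\nu|}$, the Cauchy--Schwarz inequality and (A3) give
\begin{equation}\label{CS}
\intnu\left[\sigma_\nu|F_\nu|+\left(1+\frac1{q_\nu}\right)\left(|F_\nu|+\frac{|Q_\nu|+\av{|I_\nu-J_\nu|}}\eps+\frac{|J_\nu-B_\nu(T)|}\delta\right)\right]d\nu\leq CD^{1/2}.
\end{equation}

\begin{lemma}\label{entropy}
Let $\xi$ be a Lipschitz function with compact support in $\Omega$. Then
\begin{equation}\label{cacc}
\int_0^{t_*}\!\!\int\xi^2D\leq C\int\left(|\nabla\xi|^2+\xi^2\right),
\end{equation}
and in the stationary case the term $\xi^2$ on the right can be omitted. If $\rho=1$, then for every $\nu$
\begin{equation}\label{caccnu}
\int_0^{t_*}\!\!\int\xi^2D_\nu\leq C_\nu\int\left(|\nabla\xi|^2+(1+\delta^{-2})\xi^2\right).
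\end{equation}
\begin{proof}
Let $\Theta_\nu$ be the inverse function of $B_\nu$ and let $\eta_\nu(I)=\int_0^I\Theta_\nu$. For admissible values,
\[
(\Theta_\nu(I)-\Theta_\nu(I'))(I-I')\geq b_\nu^{-1}|I-I'|^2.
\]
We multiply the transport equation by $\eps^{-2}\Theta_\nu(I_\nu)$ and the equation for the temperature by $\delta^{-2}T$. With
\[
\mathcal E=\frac\beta2T^2+\theta\intnu\av{\eta_\nu(I_\nu)}d\nu,\qquad\mathcal G=\frac1\eps\intnu\av{n\left(\eta_\nu(I_\nu)-\eta_\nu(J_\nu)\right)}d\nu,
\]
we obtain
\begin{equation}\label{entropyineq}
\begin{split}
\partial_t\mathcal E+\Div\mathcal G=&-\frac1{\delta^2}\intnu a_\nu\av{(\Theta_\nu(I_\nu)-T)(I_\nu-B_\nu(T))}d\nu\\
&-\frac\rho{\eps^2}\intnu s_\nu\av{\Theta_\nu(I_\nu)(1-H)I_\nu}d\nu\ \leq\ -\frac DC.
\end{split}
\end{equation}
In the last step we symmetrized the scattering term and used Lemma \ref{gap}. Moreover $0\leq\mathcal E\leq C$, and $|\mathcal G|\leq CD^{1/2}$ by \eqref{CS}. Testing with $\xi^2$ and using Young's inequality gives \eqref{cacc}. For \eqref{caccnu} we repeat the argument for a single frequency with the multiplier $\eps^{-2}I_\nu$. The absorption term and the first term of $D_\nu$ are both bounded by $C_\nu\delta^{-2}$.
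\end{proof}
\end{lemma}

\subsection{Rosseland's law with a remainder}
We have no pointwise control of the derivatives of the temperature, so we first regularize at the scale of one free flight. Let $\tilde J_\nu(t,x)$ be the average of $J_\nu$ over $(t,t+\theta\eps^2)\times B_\eps(x)$ against a fixed smooth compactly supported probability density, rescaled to this cylinder. If $\theta=0$, or in the stationary case, we average only in $x$. We put
\[
\mathcal R_\nu=\eps^{-2}|J_\nu-\tilde J_\nu|^2+|\nabla\tilde J_\nu|^2+|\theta\eps\,\partial_t\tilde J_\nu|^2.
\]

\begin{lemma}\label{regul}
If $W$ is open and $W+B_{2\eps}\subset\Omega$, then
\[
\int_0^{t_*}\!\!\int_W\mathcal R_\nu\leq C_\nu\int_0^{t_*+2\eps^2}\!\!\int_{W+B_{2\eps}}D_\nu.
\]
The constant $C_\nu$ is bounded on every set of frequencies on which $q_\nu$ and $q_\nu^{-1}$ are bounded.
\begin{proof}
In the variables $t'=t/(\theta\eps^2)$ and $z=x/\eps$, equations \eqref{m0} and \eqref{m1} read
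\[
\partial_{t'}J=-\Div_z(\eps F)+\gamma a(B(T)-J),\qquad\tfrac13\nabla_zJ=-\Div_zQ-\partial_{t'}(\eps F)-\sigma\eps F.
\]
Since $\gamma\delta\leq\eps$, the functions $\eps F$, $Q$, $\sigma\eps F$ and $\gamma a(B(T)-J)$ are all bounded by $C_\nu\eps D_\nu^{1/2}$. Let $O=(t_0',t_0'+2)\times B_2(z_0)$ and $\bar J=\fint_OJ$. Ne\v cas' inequality gives $\int_O|J-\bar J|^2\leq C_\nu\eps^2\int_OD_\nu$. On the smaller cylinder $(t_0',t_0'+1)\times B_1(z_0)$ we have $|\tilde J-\bar J|+|\nabla_{t',z}\tilde J|\leq C\|J-\bar J\|_{L^2(O)}$. We conclude by summing over a covering with bounded overlap. If $\theta=0$ we use only the second equation, at each fixed time.
\end{proof}
\end{lemma}

We fix a bounded set $E$ of frequencies, of positive measure, on which $q_\nu$ and $q_\nu^{-1}$ are bounded, and we define $\DD=D+\int_E\mathcal R_\nu\,d\nu$. Lemmas \ref{entropy} and \ref{regul} imply
\begin{equation}\label{depth}
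\int_0^{t_*}\!\!\int_{\{d>r\}}\DD\leq\frac Cr\qquad\text{for }4\eps\leq r\leq1.
\end{equation}
In the stationary case they imply also
\begin{equation}\label{ball}
\fint_{B_r(x)}\DD\leq\frac C{r^2}\qquad\text{for }\eps\leq r<\frac{d(x)}6.
\end{equation}

\begin{prop}\label{rosslaw}
In $\{d>2\eps\}$ we have, in the sense of distributions,
\begin{equation}\label{law}
\F=-\nabla\left[\Phi(x,T)\right]+\nabla_x\Phi(x,T)+\Div X+\partial_tY+Z,
\end{equation}
where the matrix field $X$ and the vector fields $Y,Z$ satisfy
\[
|X|\leq C\delta\,\DD^{1/2},\qquad|Y|\leq C\theta\eps,\qquad|Z|\leq C\delta\left(\DD+\DD^{1/2}\right).
\]
If the coefficients do not depend on $x$, then $|Z|\leq C\delta\,\DD$.
\begin{proof}
Assume first $T_->0$. The derivative of $u(T)=\int_EB_\nu(T)\,d\nu$ is bounded from below by a positive constant on $[T_-,T_+]$. We define an admissible temperature $\tilde T$ by $u(\tilde T)=\int_E\tilde J_\nu\,d\nu$. By \eqref{CS} and $\eps\leq\delta$,
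\begin{equation}\label{Ttilde}
|T-\tilde T|\leq C\delta\,\DD^{1/2},\qquad|\nabla\tilde T|+\theta\eps|\partial_t\tilde T|\leq C\DD^{1/2}.
\end{equation}
Let $\tilde\sigma_\nu=\sigma_\nu(x,\tilde T)$ and $V_\nu=P_\nu-\frac13B_\nu(\tilde T)\,\mathrm{Id}$. The function $\tilde\sigma$ is of class $C^1$ in $x$, and also in $t$ if $\theta>0$. We can therefore divide \eqref{m1} by it, and we get
\begin{equation}\label{lawnu}
F=-\frac{\nabla[B(\tilde T)]}{3\tilde\sigma}-\Div\frac V{\tilde\sigma}-\partial_t\frac{\theta\eps^2F}{\tilde\sigma}+\left\{\frac{\tilde\sigma-\sigma}{\tilde\sigma}F+V\,\nabla\frac1{\tilde\sigma}+\theta\eps^2F\,\partial_t\frac1{\tilde\sigma}\right\}.
\end{equation}
By (A3),
\[
\frac{|\tilde\sigma-\sigma|}{\tilde\sigma}\leq C|T-\tilde T|,\qquad\left|\nabla\frac1{\tilde\sigma}\right|\leq C\frac{1+|\nabla\tilde T|}{\omega},\qquad\left|\partial_t\frac1{\tilde\sigma}\right|\leq C\frac{|\partial_t\tilde T|}\omega.
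\]
Moreover, \eqref{CS} and \eqref{Ttilde} give $\int\omega_\nu^{-1}|V_\nu|\,d\nu\leq C\delta\,\DD^{1/2}$. We now integrate \eqref{lawnu} in $\nu$. The three terms in braces contribute at most $C\delta\,\DD$, $C\delta(\DD^{1/2}+\DD)$ and $C\eps\,\DD$. The second term contributes to $X$. The third one gives $Y$, and $|Y|\leq C\theta\eps$ because $\eps|F_\nu|\leq Cb_\nu$. The first term gives
\[
-\kappa(x,\tilde T)\nabla\tilde T=-\nabla[\Phi(x,\tilde T)]+\nabla_x\Phi(x,\tilde T).
\]
Replacing here $\tilde T$ by $T$ adds to $X$ and $Z$ terms bounded by $C|T-\tilde T|$. This proves \eqref{law}. All the contributions of size $\delta\,\DD^{1/2}$ to $Z$ come from the dependence of $\sigma$ on $x$.

If $T_-=0$, then $\sigma$ does not depend on $T$. In this case \eqref{lawnu} holds with $\tilde T=T$ and $\tilde\sigma=\sigma$, the braces reduce to $V\nabla\sigma^{-1}$, and the first term equals $-\nabla[B(T)/(3\sigma)]+B(T)\nabla(3\sigma)^{-1}$. The claim follows again from \eqref{CS}.
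\end{proof}
\end{prop}

\section{The boundary condition for the limit problems}
In this section we assume (M) if $\gamma_0>0$. Let $p\in\bnd$ and $\mu=-n\cdot N_p$. In the variable $y=d(x)/\eps>0$ the solution near $p$ is expected to satisfy the Milne equations
\begin{equation}\label{milne}
\begin{cases}
\mu\,\partial_y\II_\nu=\gamma_0a_\nu(p,\TT)\left(B_\nu(\TT)-\II_\nu\right)+\rho_0s_\nu(p)\left(H\II_\nu-\II_\nu\right),\\
\gamma_0\intnu a_\nu(p,\TT)\left(\av{\II_\nu}-B_\nu(\TT)\right)d\nu=0.
\end{cases}
\end{equation}
If $\gamma_0=0$, then $\rho_0=1$, the frequencies decouple, and all statements about $\TT$ are to be omitted.

\subsection{Asymptotic behavior of the solutions of the Milne equations}
\begin{lemma}\label{asympt}
Let $(\II,\TT)$ be an admissible solution of \eqref{milne}.
\begin{enumerate}
\item[(i)] If $\gamma_0=0$, then for every $\nu$ we have $\av{\mu\II_\nu}=0$, the quantity $\varphi_\nu^\infty=3\av{\mu^2\II_\nu}$ does not depend on $y$, and $\II_\nu-\varphi_\nu^\infty\in L^2(\RR_+\times\Ss)$.
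\item[(ii)] If $\gamma_0>0$, then $\intnu\av{\mu\II_\nu}d\nu=0$. Moreover, there is $T_\infty\in[T_-,T_+]$ such that, with $C$ independent of $p$ and of the solution,
\begin{equation}\label{tail}
\frac1R\int_R^{2R}\left|\Phi_0(p,\TT(y))-\Phi_0(p,T_\infty)\right|dy\leq\frac CR\qquad\text{for }R\geq4.
\end{equation}
\end{enumerate}
\begin{proof}
(i) We have $\partial_y\av{\mu\II}=0$ and $\partial_y\av{\mu^2\II}=-\sigma^s\av{\mu\II}$. Since $\II$ is bounded, the constant $\av{\mu\II}$ vanishes. Multiplying by $\II$ and using Lemma \ref{gap} we get $\II-\av\II\in L^2$. Finally, $|\av\II-\varphi^\infty|\leq3\av{|\II-\av\II|}$.

(ii) The pair $(\II,\TT)$ is a stationary solution in a half-space with $\eps=1$, $\delta=\gamma_0^{-1/2}$ and coefficients independent of $x$. Hence Section 3 applies, and all quantities depend only on $y$. Inequality \eqref{entropyineq} gives $\int\xi^2D\,dy\leq C\int|\xi'|^2dy$. We take $\xi$ piecewise linear, equal to $1$ on $[R/2,L]$ and supported in $[R/4,2L]$, and we let $L\to\infty$. With Lemma \ref{regul} we obtain $\int_R^\infty\DD\,dy\leq C/R$. The flux $\int\av{\mu\II_\nu}d\nu$ is constant and bounded by $CD^{1/2}$, so it is zero. The normal component of \eqref{law} then reads
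\[
\partial_y\left(\Phi_0(p,\TT)-N\cdot XN\right)=-N\cdot Z,\qquad|X|\leq C\DD^{1/2},\quad|Z|\leq C\DD.
\]
Thus $\Phi_0(p,\TT)-N\cdot XN$ has a limit at infinity, from which it differs by at most $C/R$ on $(R,\infty)$. The average of $|X|$ over $(R,2R)$ is at most $C/R$. Therefore the limit belongs to the range of $\Phi_0(p,\cdot)$, and \eqref{tail} follows.
\end{proof}
\end{lemma}

\subsection{Well-posedness theory for the coupled layers}
We call $(p,n)\in\bnd\times\Ss$ \emph{outgoing} if $\mu<0$. If $\mu>0$ we consider the backward ray $\{p-rn:r>0\}$. The pair is \emph{exposed} if this ray does not meet $\overline\Omega$. It is \emph{shadowed} if the ray first meets $\overline\Omega$ at a point $p'=p'(p,n)$ with $n\cdot N_{p'}>0$. Pairs of these three types are called \emph{regular}. Each type forms an open set, and $p'$ is a $C^1$-function of $(p,n)$. For every $p$, almost every $n$ is regular, by Sard's theorem applied to $p'\mapsto(p-p')/|p-p'|$. On the shadowed pairs we have the elementary change of variables
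\begin{equation}\label{etendue}
|n\cdot N_p|\,dS_p\,dn=\frac{|n\cdot N_p||n\cdot N_{p'}|}{|p-p'|^2}\,dS_p\,dS_{p'}=|n\cdot N_{p'}|\,dS_{p'}\,dn.
\end{equation}

We fix $t>0$. We look for admissible functions $\II_\nu(p,y,n)$, defined for regular $(p,n)$, and $\TT(p,y)$, which solve \eqref{milne} for every $p\in\bnd$ and satisfy
\begin{equation}\label{coupling}
\II_\nu(p,0,n)=\begin{cases}g_\nu(t,n)&\text{if }(p,n)\text{ is exposed},\\ \II_\nu(p',0,n)&\text{if }(p,n)\text{ is shadowed}.\end{cases}
\end{equation}
For a convex body the second case does not occur, and the layers are independent.

\begin{theorem}\label{layer}
Problem \eqref{milne}--\eqref{coupling} has a unique admissible solution.
\begin{proof}
\textbf{Step 1: the extremal solutions.} Let $S$ and $\Sigma$ be given by \eqref{SSigma} with the parameters $\gamma_0,\rho_0$ and with $x=p$. Put $L=y/\mu$ if $\mu>0$ and $L=\infty$ if $\mu<0$. We consider the iteration
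\begin{equation}\label{iteration}
\begin{split}
\II_\nu^{m+1}(p,y,n)&=e^{-\Lambda_\nu L}G_\nu^m(p,n)+\int_0^L\Lambda_\nu e^{-\Lambda_\nu r}S_\nu[\II^m,\TT^m](p,y-r\mu,n)\,dr,\\
\TT^{m+1}&=\Sigma[\II^m,\TT^m],
\end{split}
\end{equation}
where $G^m$ is the right hand side of \eqref{coupling} computed with $\II^m$. It preserves admissibility and order, and its fixed points are the solutions. Starting from $(B(T_+),T_+)$, the iterates decrease to a maximal solution $(\II_1,\TT_1)$. Starting from $(B(T_-),T_-)$, they increase to a minimal solution $(\II_2,\TT_2)$. We have to show that these coincide. With the notation \eqref{diff}, $w=\II_1-\II_2\geq0$ solves
\begin{equation}\label{weq}
\mu\,\partial_yw+(\gamma_0a_1+\rho_0s)w=\rho_0sHw+\gamma_0h,\qquad\gamma_0h\geq0.
\end{equation}
If $\gamma_0>0$ we put $W(p,n)=\int w_\nu(p,0,n)\,d\nu$. If $\gamma_0=0$ we fix $\nu$ and put $W(p,n)=w_\nu(p,0,n)$. In both cases Lemma \ref{asympt} gives
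\begin{equation}\label{zeroflux}
\av{\mu W(p,\cdot)}=0\qquad\text{for every }p\in\bnd.
\end{equation}
Let $\mathcal Z$ be the Borel set of the points $p$ at which $w(p,\cdot)$ vanishes almost everywhere, and let $\mathcal N=\bnd\setminus\mathcal Z$. By continuity in $y$, $W(p,\cdot)=0$ almost everywhere if $p\in\mathcal Z$.

\textbf{Step 2: if $p\in\mathcal N$, then $W(p,n)>0$ for almost every outgoing $n$.} Suppose that $W(p,n)=0$ on a set of outgoing directions of positive measure. For an outgoing direction, $w(p,0,n)$ is the integral over all $y>0$ of the right hand side of \eqref{weq} against a positive weight. Hence this right hand side vanishes almost everywhere for such $n$.

If $\gamma_0>0$ we get $h=0$, and (M) gives $\TT_1=\TT_2$ for almost every $y$. The second equation in \eqref{milne} then yields $\int a_1\av{w}d\nu=0$, so $p\in\mathcal Z$.

If $\gamma_0=0$, let $f(n)=\int_0^\infty e^{-y}w(p,y,n)\,dy$. The set $A=\{f=0\}$ contains the directions above, so it has positive measure. By \eqref{weq}, $Hf=0$ on $A$. Therefore $K(n\cdot n')=0$ almost everywhere on $A\times A^c$. Lemma \ref{gap} applied to $\chi_A$ shows that $A$ has full measure, and again $p\in\mathcal Z$.

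\textbf{Step 3: $\mathcal N$ has measure zero.} We integrate \eqref{zeroflux} over $\bnd$. The exposed pairs do not contribute, since $W=0$ there. By \eqref{etendue} and \eqref{coupling}, the shadowed pairs cancel the outgoing pairs $(p,n)$ for which $(p,-n)$ is shadowed. The remaining terms have one sign. Hence $W(p,n)=0$ for almost all $(p,n)$ such that $(p,-n)$ is exposed. By Step 2, $\mathcal N$ has measure zero in a neighborhood of every point which has an exposed direction. Such points exist, for instance on any supporting plane of $\Omega$.

Let now $p$ have a shadowed direction. There are neighborhoods $O$ of $p$ and $O'$ of $p'$ in $\bnd$ such that every point of $O$ is joined to every point of $O'$ by a segment in the vacuum, transversal to $\bnd$ at both ends. For almost every segment starting in $\mathcal N$, the value of $W$ carried by it is positive. For almost every segment ending in $\mathcal Z$, this value is zero. By Fubini's theorem,
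\[
|\mathcal N\cap O|\,|\mathcal Z\cap O'|=0=|\mathcal N\cap O'|\,|\mathcal Z\cap O|.
\]
It follows that $|\mathcal N\cap O|=0$ or $|\mathcal Z\cap O|=0$. Every point has an exposed or a shadowed direction, so $\chi_{\mathcal N}$ is locally constant up to null sets. Since $\bnd$ is connected, $|\mathcal N|=0$.

\textbf{Step 4: conclusion.} If $p'\in\mathcal Z$, then $Hw=0$. When $\gamma_0>0$, the second equation in \eqref{milne} and (M) give also $\TT_1(p',\cdot)=\TT_2(p',\cdot)$. By \eqref{weq}, $W(p',n)=0$ for every outgoing $n$. Let now $p$ be arbitrary. The map $n\mapsto p'(p,n)$ is a local diffeomorphism, so Step 3 implies $W(p,n)=0$ for almost every $n$ with $\mu>0$. By \eqref{zeroflux} and Step 2, $p\in\mathcal Z$. Thus $\mathcal Z=\bnd$.

If $\gamma_0=0$, \eqref{weq} and \eqref{coupling} now give $w=0$ at all regular pairs. If $\gamma_0>0$, we have $\TT_1=\TT_2$, and \eqref{iteration} gives $\sup w_\nu\leq(1-\gamma_0q_\nu/\Lambda_\nu)\sup w_\nu$ for every $\nu$. Hence $w=0$.
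\end{proof}
\end{theorem}

We write $(\II,\TT)(t,\cdot)$ for this solution, and we define the boundary values of Theorem \ref{main1} by means of Lemma \ref{asympt}. In regime I we put $T_\Omega[g](t,p)=T_\infty$. If $\gamma_0=0$ we put
\[
\varphi_\nu^\Omega[g](t,p)=3\av{\mu^2\,\II_\nu(t,p,0,\cdot)}.
\]
This function is admissible, so \eqref{formula} defines a unique $T_\Omega[g]\in[T_-,T_+]$ in regime II.

\begin{remark}
If $\gamma_0=0$, the coefficient $s_\nu(p)$ can be removed from \eqref{milne} by rescaling $y$. Hence $\varphi^\Omega_\nu[g]$ depends only on $\Omega$, $K$ and $g_\nu$. For a convex body and isotropic scattering it is given by the classical formula $\frac{\sqrt3}{4\pi}\int_{\mu>0}\mu\,\mathsf H(\mu)g_\nu(t,n)\,dn$, where $\mathsf H$ is Chandrasekhar's function (cf. \cite{Chandra,BSS}). In that case \eqref{formula} is completely explicit.
\end{remark}

\subsection{Convergence near the boundary $\bnd$}
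\begin{theorem}\label{layerconv}
Let $t_\eps\to t>0$, and let $x_\eps\in\overline\Omega$ satisfy $x_\eps\to p\in\bnd$ and $d(x_\eps)/\eps\to y\in[0,\infty)$. Then
\[
I^\eps_\nu(t_\eps,x_\eps,n)\to\II_\nu(t,p,y,n)
\]
for every $\nu$ and every $n$ such that $(p,n)$ is regular. If $\gamma_0>0$ and $x_\eps\in\Omega$, then also $T^\eps(t_\eps,x_\eps)\to\TT(t,p,y)$. The functions $T_\Omega[g]$ and $\varphi^\Omega_\nu[g]$ are continuous on $(0,\infty)\times\bnd$.
\begin{proof}
Let $(\II^m,\TT^m)$ be the decreasing iterates \eqref{iteration}. We show by induction on $m$ that, for all sequences as in the statement,
\begin{equation}\label{induction}
\limsup I^\eps_\nu(t_\eps,x_\eps,n)\leq\II^m_\nu(t,p,y,n),\qquad\limsup T^\eps(t_\eps,x_\eps)\leq\TT^m(t,p,y).
\end{equation}
For $m=0$ this is admissibility. Assume \eqref{induction}. By Fatou's lemma the corresponding bounds hold for $HI^\eps$ and $\av{I^\eps}$. The expressions \eqref{SSigma} are continuous in $(\gamma,\rho,x)$, and they are monotone at the limit parameters. Hence, along all such sequences in $\Omega$,
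\begin{equation}\label{Sbound}
\limsup S_\nu[I^\eps,T^\eps]\leq S_\nu[\II^m,\TT^m],\qquad\limsup\Sigma[I^\eps,T^\eps]\leq\Sigma[\II^m,\TT^m].
\end{equation}
If $\gamma_0=0$ only the first bound is needed, and it requires no information on $T^\eps$.

We apply \eqref{duhamel} with $L=L_\eps$ the first exit from $\Omega$ of the backward ray. Since the ray is transversal to $\bnd$, $L_\eps$ converges to the number $L$ in \eqref{iteration}, and $d(x_\eps-\eps rn)/\eps\to y-r\mu$ for every fixed $r<L$. All the time shifts are $O(\eps)$. By \eqref{Sbound} and Fatou's lemma, the upper limit of the integral in \eqref{duhamel} is at most the integral in \eqref{iteration}.

It remains to consider the first term in \eqref{duhamel} when $\mu>0$. The exit point $p_\eps$ converges to $p$, so for small $\eps$ the pair $(p_\eps,n)$ is of the same type as $(p,n)$. If it is exposed, the intensity at $p_\eps$ is $g_\nu(t+o(1),n)$. If it is shadowed, this intensity equals $I^\eps_\nu(t+o(1),p'_\eps,n)$ with $p_\eps'\in\bnd$ and $p'_\eps\to p'$, and we can apply \eqref{induction} at the outgoing pair $(p',n)$. In both cases the upper limit is at most $G^m_\nu(p,n)$. This proves the first bound in \eqref{induction} for $m+1$.

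If $\gamma_0>0$, then $\delta\to0$, and \eqref{relax} gives
\[
T^\eps(t_\eps,x_\eps)=\int_0^{t_\eps/\delta^2}\Lambda_*e^{-\Lambda_*r}\,\Sigma(t_\eps-\delta^2r,x_\eps)\,dr+o(1).
\]
In the stationary case $T^\eps=\Sigma$. Thus the second bound for $m+1$ follows from \eqref{Sbound}.

The lower limits are bounded in the same way by the increasing iterates. Letting $m\to\infty$ and using Theorem \ref{layer}, we obtain the convergence. In particular, if $\gamma_0=0$ and $x_\eps\in\bnd$, then
\begin{equation}\label{trace}
\left(N\cdot P^\eps_\nu N\right)(t_\eps,x_\eps)\to\tfrac13\varphi^\Omega_\nu[g](t,p).
\end{equation}
A limit which is attained along all convergent sequences of points is continuous, by a diagonal argument. Hence $\varphi_\nu^\Omega[g]$ and $\TT$ are continuous. The continuity of $T_\Omega[g]$ follows from the uniform estimate \eqref{tail} in regime I and from \eqref{formula} in regime II.
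\end{proof}
\end{theorem}

\section{Rigorous proof of the equilibrium diffusion approximation}
In this section $\delta\to0$, so we can assume $\beta=1$.

\subsection{Compactness of $T^\eps$}
\begin{lemma}\label{compacteq}
We have $I^\eps-B(T^\eps)\to0$ in $L^1$, and $T^\eps$ is relatively compact in $L^1((0,t_*)\times\Omega)$.
\begin{proof}
The first claim follows from \eqref{CS}, \eqref{cacc} and admissibility. Let $U^\eps=\int J^\eps_\nu\,d\nu$ and $e^\eps=T^\eps+\theta U^\eps$. Then $U^\eps-\frac{\pi^4}{15}(T^\eps)^4\to0$ and $e^\eps-e(T^\eps)\to0$ in $L^2$. By \eqref{m1},
\[
\tfrac13\nabla U^\eps=-\Div\intnu Q_\nu\,d\nu-\partial_t(\theta\eps^2\F)-\intnu\sigma_\nu F_\nu\,d\nu.
\]
By \eqref{CS} and \eqref{cacc}, the first two terms tend to zero in $H^{-1}_{loc}$ and the third one is bounded in $L^2_{loc}$. Hence $\nabla U^\eps$ is relatively compact in $H^{-1}_{loc}$. In the stationary case we conclude by Ne\v cas' inequality.

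In the time dependent case, the space-time field $(e^\eps,\F^\eps)$ is bounded in $L^2_{loc}$ and it is divergence free by \eqref{energy}. We apply the div--curl lemma to this field and to $(U^\eps,0)$. Every Young measure $\pi_{t,x}$ of $T^\eps$ then satisfies, for almost every $(t,x)$,
\[
\iint\left(e(T)-e(T')\right)\left(T^4-T'^4\right)d\pi_{t,x}(T)\,d\pi_{t,x}(T')=0.
\]
Both functions are strictly increasing, so $\pi_{t,x}$ is a Dirac mass.
\end{proof}
\end{lemma}

\subsection{Matching of the layers with the bulk}
Fix $\zeta\in C^1_c([0,\infty))$ and $\psi\in C^2(\overline\Omega)$ with $\psi=0$ on $\bnd$. Let $\chi$ be a smooth function with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $R\geq4$ we put $r=R\delta$ and we split
\[
\psi=\psi_i+\psi_b,\qquad\psi_i=\psi\,\chi(d/r).
\]
Since $|\psi|\leq Cd$, both parts have bounded gradients. Their Hessians are bounded by $C/r$ in the strip $\Gamma=\{r<d<2r\}$ and by $C$ elsewhere. By \eqref{depth} and the Cauchy--Schwarz inequality,
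\begin{equation}\label{strip}
\frac\delta r\int_0^{t_*}\!\!\int_\Gamma\DD^{1/2}+\delta\int_0^{t_*}\!\!\int_{\{d>r\}}\left(\DD+\DD^{1/2}\right)\leq\frac CR+C\sqrt\delta.
\end{equation}
We write $A\simeq A'$ if $\limsup_{\eps\to0}|A-A'|\leq C/R$ with $C$ independent of $R$. We also define
\[
\mathcal A^\eps[\phi]=\int_0^\infty\!\!\int_\Omega\zeta\left(\Phi(x,T^\eps)\Delta\phi+\nabla_x\Phi(x,T^\eps)\cdot\nabla\phi\right).
\]

\begin{lemma}\label{matching}
In regimes I and II,
\[
\int_0^\infty\!\!\int_\Omega\zeta\,\F^\eps\cdot\nabla\psi_i\simeq\mathcal A^\eps[\psi_i]\qquad\text{and}\qquad\mathcal A^\eps[\psi_b]\simeq\int_0^\infty\!\!\int_{\bnd}\zeta\,\Phi_0(p,T_\Omega)\,\partial_N\psi.
\]
\begin{proof}
\textbf{Step 1: the interior part.} We test \eqref{law} with $\zeta\nabla\psi_i$. The terms containing $X$ and $Z$ are controlled by \eqref{strip}. The term containing $Y$ is $O(\eps)$. This remains true if $\zeta(0)\neq0$, because $\zeta$ can be approximated by functions which vanish near $t=0$ and have bounded total variation.

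\textbf{Step 2: the boundary part in regime I.} For $x=p-dN_p$ we have $\psi=-d\,\partial_N\psi(p)+O(d^2)$ and $\nabla d\cdot\nabla\psi=-\partial_N\psi(p)+O(d)$. Therefore, on the support $\{d\leq2r\}$ of $\psi_b$,
\[
\Delta\psi_b=\frac1r\,\varpi\!\left(\frac dr\right)\partial_N\psi(p)+O(1),\qquad\varpi(z)=(z\chi(z))''.
\]
The function $\varpi$ is supported in $[1,2]$ and has integral $1$. We change variables to $(p,z)$ with $d=rz$, so that $d/\eps\to Rz/\sqrt{\gamma_0}$. Theorem \ref{layerconv} and dominated convergence give
\[
\lim_{\eps\to0}\mathcal A^\eps[\psi_b]=\int_0^\infty\!\!\int_{\bnd}\zeta\,\partial_N\psi\int_1^2\varpi(z)\,\Phi_0\left(p,\TT\left(t,p,Rz/\sqrt{\gamma_0}\right)\right)dz.
\]
The claim follows from \eqref{tail}.

\textbf{Step 3: the boundary part in regime II.} We use \eqref{star} with the test function $\psi_b$, we multiply by $\zeta$ and we integrate in $t$ and $\nu$. By the equation for the temperature, the term with the factor $\delta^{-2}$ becomes $-\frac d{dt}\int T^\eps\psi_b$. After an integration by parts in time, this term and the left hand side of \eqref{star} are $O(r)$, because $\psi_b$ is supported in $\{d\leq2r\}$. Since $\eps|F_\nu|\leq Cb_\nu$, the last term in \eqref{star} is bounded by
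\[
C\,\frac{\gamma r}\eps\intnu q_\nu b_\nu\,d\nu\leq CR\sqrt\gamma\to0.
\]
On $\bnd$ we have $\partial_N\psi_b=\partial_N\psi$. By \eqref{trace} and \eqref{formula}, $\int(\sigma^s_\nu)^{-1}N\cdot P_\nu N\,d\nu$ converges boundedly to $\Phi_0(p,T_\Omega)$. We have thus shown that
\[
\int_0^\infty\!\!\int_\Omega\zeta\intnu P_\nu:\nabla\left(\frac{\nabla\psi_b}{\sigma^s_\nu}\right)d\nu\ \longrightarrow\ \int_0^\infty\!\!\int_{\bnd}\zeta\,\Phi_0(p,T_\Omega)\,\partial_N\psi.
\]
We now replace $P_\nu$ by $\frac13B_\nu(T^\eps)\,\mathrm{Id}$ on the left. In $\{d<r\}$ the error is $O(r)$, since the Hessian of $\psi_b$ is bounded there. In $\Gamma$ the error is controlled by \eqref{CS} and \eqref{strip}. The resulting expression is $\mathcal A^\eps[\psi_b]$ with $\Phi_0$ in place of $\Phi$. This last change is negligible, because $\|\psi_b\|_{W^{2,1}}\leq C$.
\end{proof}
\end{lemma}

\subsection{Convergence of $T^\eps$ to the solution of the Rosseland problem}
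\begin{proof}[Proof of Theorem \ref{main1} in regimes I and II]
By Lemma \ref{compacteq}, along a subsequence $T^\eps\to T$ and $I^\eps\to B(T)$ in $L^1$. We test \eqref{energy} with $\zeta\psi_i$. Since $\mathcal A^\eps[\psi_i]=\mathcal A^\eps[\psi]-\mathcal A^\eps[\psi_b]$, Lemma \ref{matching} gives
\[
-\int_0^\infty\!\!\int_\Omega\zeta'e^\eps\psi_i-\zeta(0)\int_\Omega e^\eps(0)\psi_i\simeq\mathcal A^\eps[\psi]-\int_0^\infty\!\!\int_{\bnd}\zeta\,\Phi_0(p,T_\Omega)\,\partial_N\psi.
\]
Letting first $\eps\to0$ and then $R\to\infty$, we obtain \eqref{weakross} with the initial value prescribed in \eqref{ross}. By Proposition \ref{unique} the whole sequence converges. The same proof gives the $L^1$-convergence in Theorem \ref{main2}. In regime II condition (M) has not been used.
\end{proof}

\section{Rigorous proof of the non-equilibrium diffusion approximation}
In this section $\delta_0>0$ and $\rho=1$. By \eqref{caccnu} and Lemma \ref{regul}, for every $\nu$ and every $W\Subset\Omega$,
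\begin{equation}\label{equi}
\|I_\nu^\eps-\tilde J^\eps_\nu\|_{L^2((0,t_*)\times W\times\Ss)}\leq C_{\nu,W}\,\eps,\qquad\|\nabla\tilde J^\eps_\nu\|_{L^2((0,t_*)\times W)}\leq C_{\nu,W}.
\end{equation}
In particular $I_\nu^\eps-J_\nu^\eps$ and $Q_\nu^\eps$, being bounded, tend to zero in $L^2$ on the whole of $(0,t_*)\times\Omega$.

\subsection{Compactness of $T^\eps$}
\begin{lemma}\label{compactnoneq}
The sequence $T^\eps$ is relatively compact in $L^1((0,t_*)\times\Omega)$. In the stationary case it is relatively compact in $L^1(\Omega)$ if (M) holds.
\begin{proof}
By \eqref{equi} and admissibility, a translation by a small vector $k\in\RR^3$ satisfies
\begin{equation}\label{transl}
\intnu q_\nu\|J^\eps_\nu(\cdot,\cdot+k)-J_\nu^\eps\|_{L^1((0,t_*)\times W)}\,d\nu\leq\intnu q_\nu\min\left\{Cb_\nu,C_{\nu,W}(|k|+\eps)\right\}d\nu.
\end{equation}
The right hand side tends to zero as $|k|+\eps\to0$. Since $\delta$ is bounded from below, $\partial_tT^\eps$ is bounded. Gronwall's lemma, applied to the equation for $T^\eps$ at $x$ and at $x+k$, bounds $\sup_{t\le t_*}\|T^\eps(t,\cdot+k)-T^\eps(t)\|_{L^1(W)}$ by a multiple of the sum of \eqref{transl}, $|k|$ and $\|T^{in}(\cdot+k)-T^{in}\|_{L^1(W)}$. The Kolmogorov--Riesz theorem gives the first claim.

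In the stationary case we consider the functions
\begin{equation}\label{Gdef}
G^\eps(x,T')=\intnu a_\nu(x,T')\left(B_\nu(T')-J^\eps_\nu(x)\right)d\nu.
\end{equation}
They are strictly increasing in $T'$, and they vanish at $T'=T^\eps(x)$. Along a subsequence, $J^\eps$ converges weakly in $L^1(\Omega\times\RR_+)$ to an admissible function. Let $G$ be the corresponding function \eqref{Gdef}, which is strictly increasing in $T'$ as well. By \eqref{transl}, $G^\eps(\cdot,T')\to G(\cdot,T')$ strongly in $L^1(\Omega)$. Along a further subsequence the convergence holds almost everywhere, for all $T'$ in a countable dense set. Hence $T^\eps(x)$ converges almost everywhere to the zero of $G(x,\cdot)$.
\end{proof}
\end{lemma}

\subsection{Convergence to the solution of the non-equilibrium problem}
\begin{proof}[Proof of Theorem \ref{main1} in regimes III and IV]
We pass to a subsequence such that $T^\eps\to T$ almost everywhere. We fix $\nu$ and we write $a=a_\nu(x,T)$.

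\textbf{Step 1: the weak limit.} We use \eqref{star} with $\psi=\psi_j$. We know that $Q^\eps\to0$ in $L^2$, that $\gamma|F^\eps|\leq C_\nu\eps/\delta^2\to0$, and that the boundary term converges by \eqref{trace}. The quantity $m^\eps$ which is differentiated in \eqref{star} equals $J^\eps_j+O(\eps)$, and it satisfies
\begin{equation}\label{mode}
\theta\frac{dm^\eps}{dt}+\lambda_jm^\eps=-\int_{\bnd}\frac{\varphi^\Omega}{3\sigma^s}\,\partial_N\psi_j+\delta_0^{-2}\left(a(B(T)-J^\eps)\right)_j+o(1)\quad\text{in }L^2(0,t_*).
\end{equation}
The $\psi_j$ span a dense subspace of $\mathcal X$. Hence every weak limit $\varphi_\nu$ of $J^\eps_\nu$ satisfies \eqref{weaknoneq}, with the prescribed initial value. For given $T$ this linear problem has at most one solution, by \eqref{positive}. Therefore $J^\eps_\nu\rightharpoonup\varphi_\nu$ for every $\nu$, along the same subsequence. The equation for the temperature is linear in $J^\eps$, so we can pass to the limit in it by dominated convergence in $\nu$. Thus $(\varphi,T)$ is a weak solution of \eqref{noneq}.

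\textbf{Step 2: strong convergence.} We still have to exclude oscillations of $J^\eps$ in time, which \eqref{equi} does not control. Let $w^\eps=J^\eps-\varphi$. On the $j$-th mode, $\mathcal S_\theta$ is the convolution with $\theta^{-1}e^{-\lambda_jt/\theta}$ if $\theta>0$ and the multiplication by $\lambda_j^{-1}$ if $\theta=0$. These operators on $L^2(0,t_*)$ are uniformly bounded and strongly continuous in $\theta\in[0,1]$. Solving \eqref{mode} and its limit equation, we obtain
\[
w^\eps_j=-\delta_0^{-2}\left(\mathcal S_\theta(aw^\eps)\right)_j+o(1)\quad\text{in }L^2(0,t_*).
\]
By \eqref{positive}, $\limsup\int_0^{t_*}w_j^\eps\,(aw^\eps)_j\,dt\leq0$ for every $j$. If $\Pi_l$ is the projection onto the first $l$ modes, it follows that
\[
\limsup_{\eps\to0}\int_0^{t_*}\!\!\int_\Omega a|w^\eps|^2\leq C_\nu\limsup_{\eps\to0}\|(1-\Pi_l)w^\eps\|_{L^2}.
\]
The right hand side tends to zero as $l\to\infty$. Indeed, by \eqref{equi}, $J^\eps$ is asymptotically as close as we wish in $L^2$ to $\xi\tilde J^\eps$ for a suitable cut-off function $\xi$, and $\xi\tilde J^\eps$ is bounded in $L^2(0,t_*;H^1_0(\Omega))$.

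Hence $I^\eps_\nu\to\varphi_\nu$ in $L^2$ for every $\nu$, and dominated convergence gives the convergence in $L^1$ with respect to all variables. By Proposition \ref{unique} the whole sequence converges. The same proof gives the $L^1$-convergence in Theorem \ref{main2}.
\end{proof}

\section{The stationary problem: thermalization layer and uniform convergence}
\subsection{The thermalization layer}
In Section 5 the thermalization layer was crossed without being described. We now show that it is governed by the problem derived formally in \cite{DV2}, and that its state at infinity is given by \eqref{formula}.

\begin{theorem}\label{thermal}
Consider the stationary problem in regime II, assume (M) and let $p\in\bnd$. Then the problem
\begin{equation}\label{thermaleq}
\begin{cases}
-\frac1{3\sigma^s_\nu(p)}\partial_y^2\hat\varphi_\nu=a_\nu(p,\hat T)\left(B_\nu(\hat T)-\hat\varphi_\nu\right)&y>0,\\
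\intnu a_\nu(p,\hat T)\left(B_\nu(\hat T)-\hat\varphi_\nu\right)d\nu=0&y>0,\\
\hat\varphi_\nu(0)=\varphi^\Omega_\nu[g](p)
\end{cases}
\end{equation}
has a unique admissible solution, and $\intnu|\hat\varphi_\nu(y)-B_\nu(T_\Omega[g](p))|\,d\nu\leq C/y$. With $y=-z\cdot N_p$, we have $T^\eps(p+\delta z)\to\hat T(y)$ and $I^\eps_\nu(p+\delta z,n)\to\hat\varphi_\nu(y)$ locally in $L^1$ on the half-space $\{y>0\}$.
\begin{proof}
\textbf{Step 1: passage to the limit.} In the variable $z$ the solution satisfies the stationary equations with $(\eps,\delta)$ replaced by $(\sqrt\gamma,1)$. The estimates \eqref{equi} and the proof of Lemma \ref{compactnoneq} are local. Hence the rescaled temperatures converge almost everywhere, along a subsequence, to some $\hat T(z)$, and for every $\nu$ the rescaled intensities are relatively compact in $L^2_{loc}$. Let $\hat\varphi_\nu(z)$ be one of their limits.

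For $\xi\in C_c^\infty(\RR^3)$ we use in the rescaled identity \eqref{star} the test function $\xi(z)d(p+\delta z)/\delta$, which converges to $y\xi$ in $C^2$. By \eqref{trace},
\[
\int_{\{y>0\}}\left(\frac{\hat\varphi_\nu-\varphi^\Omega_\nu(p)}{3\sigma^s_\nu(p)}\,\Delta(y\xi)+a_\nu(p,\hat T)(B_\nu(\hat T)-\hat\varphi_\nu)\,y\xi\right)dz=0.
\]
Thus the odd extension of $\hat\varphi_\nu-\varphi_\nu^\Omega(p)$ has a bounded Laplacian. It follows that $\hat\varphi_\nu$ is of class $C^1$ up to $\{y=0\}$ and satisfies the first and the third line of \eqref{thermaleq}, with $\Delta$ in place of $\partial_y^2$.

We recall that a bounded subharmonic function in a half-space, which vanishes continuously on the boundary, is non-positive. By Kato's inequality, $\hat\varphi_\nu$ is therefore determined by $\hat T$. Hence the same subsequence works for all $\nu$, and the second line of \eqref{thermaleq} follows by dominated convergence.

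\textbf{Step 2: uniqueness.} Consider two admissible solutions in the half-space. With the notation \eqref{diff}, Kato's inequality and \eqref{balance} give
\begin{equation}\label{kato}
\Delta\intnu\frac{|w_\nu|}{3\sigma^s_\nu(p)}\,d\nu\geq\intnu\left(a_1|w_\nu|-|h_\nu|\right)d\nu\geq0.
\end{equation}
If the boundary values agree, we conclude that $w=0$, and then $h=0$ by \eqref{balance}. So the solution in the half-space is unique. By translation invariance it depends only on $y$, and the whole sequence converges.

\textbf{Step 3: the state at infinity.} The function $\int\hat\varphi_\nu/\sigma^s_\nu\,d\nu$ is bounded and has zero second derivative. It is therefore constant, and by \eqref{formula} it equals $\int B_\nu(T_\Omega)/\sigma_\nu^s\,d\nu$. Since the sign of $B_\nu(\hat T)-B_\nu(T_\Omega)$ does not depend on $\nu$, we get
\[
v(y):=\intnu\frac{|\hat\varphi_\nu-B_\nu(T_\Omega)|}{\sigma^s_\nu}\,d\nu\leq2\intnu\frac{|\hat\varphi_\nu-B_\nu(\hat T)|}{\sigma^s_\nu}\,d\nu.
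\]
By \eqref{CS} and \eqref{ball}, the average of the right hand side over a ball of radius $y/8$ centered at depth $y$ is at most $C/y$. By \eqref{kato}, applied with the constant solution $(B(T_\Omega),T_\Omega)$, the function $v$ is convex. Being bounded, it is non-increasing. Hence $v(y)\leq C/y$.
\end{proof}
\end{theorem}

\subsection{Uniform convergence of $T^\eps$ in compact sets}
Let $m$ be a smooth radial probability density supported in $B_1$, and let $m_r=r^{-3}m(\cdot/r)$. By Newton's theorem,
\begin{equation}\label{newton}
m_r-m_{2r}=\Delta\Psi_r,\qquad\Psi_r=r^{-1}\Psi_1(\cdot/r),
\end{equation}
where $\Psi_1$ is smooth and vanishes outside $B_2$. Testing the equations with $\Psi_r$ allows us to compare averages at different scales.

\begin{lemma}\label{pointwise}
Let $\gamma_0=0$, $\ell=\min\{1,\delta\}$ and $x_\eps\to x_0\in\Omega$. For every $\nu$ and every small $r>0$,
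\[
\limsup_{\eps\to0}\left|J^\eps_\nu(x_\eps)-m_{r\ell}*J^\eps_\nu(x_\eps)\right|\leq C_\nu r.
\]
\begin{proof}
Let $r'\leq r\ell$. By \eqref{caccnu}, the average of $|Q|$ over $B_{2r'}(x_\eps)$ is at most $C_\nu\eps/r'$. Moreover $\gamma|F|\leq C_\nu/\delta$. Using $\Psi_{r'}(x_\eps-\cdot)$ in \eqref{star} and freezing $\sigma^s$ at $x_\eps$, we obtain
\[
\left|(m_{r'}-m_{2r'})*J^\eps(x_\eps)\right|\leq C_\nu\left(\frac\eps{r'}+\frac{r'}\ell\right).
\]
We sum over the dyadic scales between $r\ell$ and $R_\eps\eps$, where $R_\eps\in[R,2R)$. This gives
\[
\left|(m_{R_\eps\eps}-m_{r\ell})*J^\eps(x_\eps)\right|\leq C_\nu\left(R^{-1}+r\right).
\]
Since $R$ is arbitrary, it is enough to prove that $J^\eps(x_\eps)-m_{R_\eps\eps}*J^\eps(x_\eps)\to0$.

Along a subsequence, $I^\eps(x_\eps+\eps z,n)$ converges weakly-$*$ to a bounded solution $I^*$ of $n\cdot\nabla I^*=s_0(H-1)I^*$ in $\RR^3$, where $s_0=s_\nu(x_0)$. For $k\in\RR^3\setminus\{0\}$, the operator $in\cdot k+s_0(1-H)$ on $L^2(\Ss)$ is a compact perturbation of an invertible one, and it is injective by Lemma \ref{gap}. It is therefore invertible, with an inverse which is smooth in $k$. Hence the Fourier transform of $I^*$ is supported at $k=0$. Being bounded, $I^*$ does not depend on $z$, and by Lemma \ref{gap} it is a constant. In particular $m_{R_\eps\eps}*J^\eps(x_\eps)\to I^*$.

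On the other hand, integrating twice along the characteristics, we have
\[
I^\eps(x_\eps,n)=\int s_0^2e^{-s_0(r_0+r_1)}K(n\cdot n_1)K(n_1\cdot n_2)\,I^\eps\left(x_\eps-\eps(r_0n+r_1n_1),n_2\right)dr_0\,dr_1\,dn_1\,dn_2+o(1),
\]
where $I^\eps$ is extended by zero outside $\Omega$. The right hand side is the integral of $I^\eps(x_\eps+\eps z,n_2)$ against a fixed probability density on $\RR^3\times\Ss$. Thus $I^\eps(x_\eps,n)\to I^*$ for every $n$, and $J^\eps(x_\eps)\to I^*$.
\end{proof}
\end{lemma}

\begin{proof}[End of the proof of Theorem \ref{main2}]
It is enough to show that $T^\eps(x_\eps)\to T(x_0)$ whenever $x_\eps\to x_0\in\Omega$.

\textbf{Step 1: regimes III and IV.} Since $\mathcal L_\nu\varphi_\nu$ is bounded, $\varphi_\nu$ is continuous in $\Omega$. Lemma \ref{pointwise} gives $J^\eps_\nu(x_\eps)\to\varphi_\nu(x_0)$ for every $\nu$. Hence the functions $G^\eps(x_\eps,\cdot)$ in \eqref{Gdef} converge to $G(x_0,\cdot)$, and so do their zeros.

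\textbf{Step 2: averages at the scale $\delta$ in regimes I and II.} The Laplacian of $\Phi_0(x,T)$ is the divergence of a bounded field, so $T$ is continuous in $\Omega$. Let $v^\eps=\Phi(x,T^\eps)$. Since $\Div\F=0$, \eqref{law} gives $\Delta v^\eps=\Div(\nabla_x\Phi+Z)+\Div\Div X$. By \eqref{newton} and \eqref{ball},
\[
\left|(m_r-m_{2r})*v^\eps(x_\eps)\right|\leq C\fint_{B_{2r}(x_\eps)}\left(|X|+r|Z|+r\right)\leq C\left(\frac\delta r+r\right)
\]
for all small $r\geq\delta$. We sum over the dyadic scales from $R\delta$ to a small fixed scale, at which we use the $L^1$-convergence. Letting that scale tend to zero, we obtain
\begin{equation}\label{average}
\limsup_{\eps\to0}\left|m_{R\delta}*v^\eps(x_\eps)-\Phi_0(x_0,T(x_0))\right|\leq\frac CR.
\end{equation}

\textbf{Step 3: a strong maximum principle.} Let $T^*$ be the supremum of $\limsup T^\eps(x_\eps)$ over all sequences $x_\eps\to x_0$. We choose a subsequence and points $x_\eps\to x_0$ with $T^\eps(x_\eps)\to T^*$. We put
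\[
f^\eps_\nu(z)=\left(B_\nu(T^*)-B_\nu(T^\eps(x_\eps+\delta z))\right)_+,
\]
extended by zero outside the rescaled domain. By the definition of $T^*$, the corresponding negative part tends to zero locally uniformly. We claim that for every $\nu$ there is $c_\nu\in(0,1)$ such that
\begin{equation}\label{smp}
B_\nu(T^*)-J^\eps_\nu(x_\eps)\geq c_\nu\int_{\RR^3}e^{-|z|/c_\nu}f^\eps_\nu(z)\,dz-o(1).
\end{equation}

In regime I let $u^\eps=B(T^*)-I^\eps$. By \eqref{duhamel}, $u^\eps$ is, up to $o(1)$, an average along the backward ray of
\[
\left(1-\frac{\gamma a+\rho s}\Lambda\right)u^\eps+\frac{\rho s}\Lambda Hu^\eps+\frac{\gamma a}\Lambda\left(B(T^*)-B(T^\eps)\right).
\]
Let $u_*$ be the infimum of $\liminf u^\eps(x'_\eps,n_\eps)$ over all sequences with $x'_\eps\to x_0$. Then $u_*\geq(1-\gamma_0q_\nu/\Lambda_\nu)\min\{u_*,0\}$, and so $u_*\geq0$. We can therefore drop the first two terms. Averaging in $n$ gives \eqref{smp}, because $\eps/\delta\to\sqrt{\gamma_0}>0$.

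In regime II it suffices to prove \eqref{smp} along every subsequence on which all the bounded functions involved converge weakly-$*$ in the variable $z$. Let $u$ be the limit of $B(T^*)-J^\eps(x_\eps+\delta z)$ and let $f$ be the limit of $f^\eps$. By \eqref{star}, $\Delta u$ is bounded, so $u$ is continuous. By Lemma \ref{pointwise} the convergence to $u$ holds at every point. Hence \eqref{star} gives
\[
-\frac1{3\sigma^s_\nu(x_0)}\Delta u+\bar a\,u\geq q_\nu f\geq0\quad\text{in }\RR^3,\qquad q_\nu\leq\bar a\leq Cq_\nu,
\]
where $\bar a$ is the weak limit of the absorption coefficient. Since $u$ is bounded, the maximum principle gives $u\geq0$. We can then replace $\bar a$ by $Cq_\nu$, and we bound $u(0)$ from below by means of the fundamental solution of the resulting operator with constant coefficients. This proves \eqref{smp}.

\textbf{Step 4: conclusion.} We multiply \eqref{smp} by $a_\nu(x_\eps,T^\eps(x_\eps))$ and integrate in $\nu$. The left hand side tends to zero, by the energy balance at $x_\eps$. The errors tend to zero by dominated convergence. Hence $T^\eps(x_\eps+\delta z)\to T^*$ locally in measure. Now \eqref{average} gives $|\Phi_0(x_0,T^*)-\Phi_0(x_0,T(x_0))|\leq C/R$ for every $R$, so that $T^*=T(x_0)$. The lower limit is treated in the same way. Steps 2--4 do not use (M), and the proof is complete.
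\end{proof}

\end{document}
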